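\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vr}{\mathbf{r}}
\newcommand{\vc}{\mathbf{c}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cov}{Cov}

\title[Locally optimal submatrices]{The exact range of the central limit theorem for locally optimal submatrices of a Gaussian random matrix}
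\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A $k\times k$ submatrix is locally optimal if its average cannot be increased by changing only its rows or only its columns. Bhamidi, Dey and Nobel proved that, for fixed $k$, the number $L_n(k)$ of such submatrices in an $n\times n$ Gaussian matrix is asymptotically normal, and they asked what happens when $k$ grows. We show that, for an arbitrary sequence $1\le k\le n-1$, the central limit theorem holds if and only if $k=o(n^{3/4}/\sqrt{\log n})$. At the threshold, $L_n(k)/\E L_n(k)$ has an explicit lognormal limit. We also find the asymptotic relative variance below the threshold for $k\gg\log n$, and for large fixed $k$ we improve the rate of convergence to $n^{-1/2+\eps}$. The proofs use the Wiener chaos expansion of $L_n(k)$, whose coefficients we represent as moments of a sparse complex random matrix.
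\end{abstract}
\maketitle

\section{Introduction}

Searching a data matrix for submatrices with large average is a basic form of biclustering. The LAS procedure of Shabalin, Weigman, Perou and Nobel \cite{SWPN} does this by alternately choosing the best $k$ rows for the current columns and the best $k$ columns for the current rows. Its fixed points are the locally optimal submatrices. Their number $L_n(k)$ in an $n\times n$ matrix of Gaussian noise measures how rugged the landscape of the search is.

The principal result of Bhamidi, Dey and Nobel \cite{BDN} is a central limit theorem for $L_n(k)$ with $k$ fixed. They left open the case $k\to\infty$, and singled out $k$ of order $\log n$. In this paper we decide the question for every sequence $1\le k\le n-1$:
\[
\frac{L_n(k)-\E L_n(k)}{\sqrt{\var L_n(k)}}\Longrightarrow \mathrm N(0,1)
\qquad\text{if and only if}\qquad k=o\Big(\frac{n^{3/4}}{\sqrt{\log n}}\Big).
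\]
The proof also identifies the source of the fluctuations. For slowly growing $k$ they come from a sum of functions of single entries. Once $k$ exceeds $(n/\log n)^{1/3}$ they come from the sample variance of the row and column sums of the whole matrix. At the threshold this statistic changes $L_n(k)$ by a factor of order one, and the limit is lognormal.

\subsection{Outline of the Paper}
Section~\ref{sec:res} states the results and discusses related work. Section~\ref{sec:pre} describes the matrix conditioned on one local optimum. Sections~\ref{sec:high} and~\ref{sec:low} bound the chaos components of high and low degree. Section~\ref{sec:clt} proves the variance formula and the limit theorems. Section~\ref{sec:fail} shows that the central limit theorem fails for all larger $k$.

\section{Statement and Discussion of Principal Results}\label{sec:res}

\subsection{Basic Definitions and Notation}
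Let $W=(w_{ij})$ be an $n\times n$ matrix of independent standard normal variables, and let $1\le k\le n-1$. For $\lambda=I\times J$ with $I,J\subseteq[n]$ and $|I|=|J|=k$, put
\[
X=k^{-1/2}W\one_J,\qquad Y=k^{-1/2}W^\top\one_I .
\]
Call $\lambda$ \emph{row dominant} if $I$ indexes the $k$ largest coordinates of $X$, and \emph{column dominant} if $J$ indexes the $k$ largest coordinates of $Y$. Let $\cI_\lambda$ be the event that both hold, in which case $\lambda$ is \emph{locally optimal}. Define
\[
L=L_n(k)=\sum_\lambda 1_{\cI_\lambda},\qquad \mu=\E L,\qquad \ell=L/\mu,\qquad \tilde L_n(k)=\frac{L-\mu}{\sqrt{\var L}} .
\]
The variance is positive by Lemma~\ref{lem:two} below, and $\mu\ge1$ because the global optimum is locally optimal.

We write $|\cdot|$ for the Euclidean norm of a vector or matrix, $|\cdot|_1$ for the $\ell^1$ norm, and $\|\cdot\|_d$ for the $L^d$ norm of a random variable. The inner product $\ip\cdot\cdot$ is extended to complex arguments \emph{bilinearly}. The letter $N$ denotes a standard normal variable independent of everything else, with density $\phi$, distribution function $\Phi$ and tail $\bar\Phi$. The constant $C$ may change from line to line.

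The ANOVA decomposition is $W=w_{\cdot\cdot}\one\one^\top+\cM W+\cA W$, where dots denote averages and $(\cM W)_{ij}=w_{i\cdot}+w_{\cdot j}-2w_{\cdot\cdot}$. The maps $\cM$ and $\cA$ are orthogonal projections of ranks $2n-2$ and $(n-1)^2$. We standardize the first sum of squares as
\[
T=\frac{|\cM W|^2-(2n-2)}{2\sqrt{n-1}} .
\]

\subsection{The Number of Local Optima}
All limits are as $n\to\infty$, and $k$ may depend on $n$.

\begin{thm}[Variance behavior]\label{thm:var}
If $k/\log n\to\infty$ and $k=o(n^{3/4}/\sqrt{\log n})$, then
\[
\frac{\var L_n(k)}{(\E L_n(k))^2}=(1+o(1))\left(\frac{k\log(n/k)}{3n^2}+\frac{k^4\log^2(n/k)}{4n^3}\right).
\]
\end{thm}

Our principal result is the following.

\begin{thm}[Range of the central limit theorem]\label{thm:clt}
Let $k=k_n$ be any sequence with $1\le k\le n-1$. Then $\tilde L_n(k)\Rightarrow \mathrm N(0,1)$ if and only if $k=o(n^{3/4}/\sqrt{\log n})$.
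\end{thm}

\begin{thm}[Behavior at the threshold]\label{thm:crit}
Suppose that $k\sqrt{\log n}/n^{3/4}\to\beta\in(0,\infty)$, and let $\tau=\beta^2/8$. Then
\[
\frac{L_n(k)}{\E L_n(k)}-e^{-\tau T-\tau^2/2}\longrightarrow0\quad\text{in }L^2 .
\]
In particular, $\log (L_n(k)/\E L_n(k))\Rightarrow \mathrm N(-\tau^2/2,\tau^2)$.
\end{thm}

For fixed $k\ge2$, the Wasserstein distance $d_{\mathcal W}$ from $\tilde L_n(k)$ to $\mathrm N(0,1)$ is bounded in \cite{BDN} by $n^{-e_k+o(1)}$, where $e_k=\frac{2(k-1)}{(k+1)(k^2+2k-1)}$ tends to zero as $k$ grows. Our estimates give an exponent tending to $1/2$.

\begin{thm}[Rate of convergence]\label{thm:rate}
For every $\eps>0$ there is a $k_0$ such that, for each fixed $k\ge k_0$, $d_{\mathcal W}(\tilde L_n(k),\mathrm N(0,1))=O(n^{-1/2+\eps})$.
\end{thm}

\subsection{Discussion}

\subsubsection{Earlier work}
The closest result is the theorem of \cite{BDN} that
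\begin{equation}\label{eq:BDN}
\tilde L_n(k)\Rightarrow \mathrm N(0,1)\quad\text{for every fixed }k\ge1 .
\end{equation}
It was proved by Stein's method, and the case $k=1$ goes back to \cite{BRS}. We use \eqref{eq:BDN} only for bounded subsequences of $k_n$ in Theorem~\ref{thm:clt}. The use of the ANOVA decomposition to separate row dominance from column dominance also comes from \cite{BDN}.

Other work on this model concerns global optima \cite{SN,HK,Sto}, algorithms and barriers to them \cite{GL,BGG}, and the phase diagram for $k$ proportional to $n$ \cite{EKPZ}. We know of no earlier limit theorem for $L_n(k)$ with growing $k$. The expected number of local optima in the Sherrington--Kirkpatrick model is studied in \cite{ADLO}.

\subsubsection{Methods}
Approximating a count by its low-order projections, and then by their exponential, follows Janson's treatment of spanning subgraphs of random graphs \cite{J94}. For a Gaussian model with a random additive signal, the chaos norms of the likelihood ratio are moments of the overlap of two independent signals; see \cite{KWB}. Conditioning on local optimality does not produce an additive signal, but it has the same Hermite moments as a \emph{complex} one. To make that signal sparse we replace a signed weight by a positive measure on $\mathbb C$ with the same moments. Representations of this kind are known in physics \cite{Sal,Wei}.

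\subsubsection{Open questions}
Above the threshold we do not identify a limit law. We expect $\log L_n(k)$ to be asymptotically normal whenever $k=o(n)$. The optimal rate of convergence for fixed $k$ also remains open.

\section{Preliminary Results}\label{sec:pre}

\subsection{Standard tools}
We use the following facts on Wiener chaos from \cite{J97}. The Hermite polynomials are $H_d(x)=\E(x+\ii N)^d$, and $\|H_d(N)\|_4\le3^{d/2}\sqrt{d!}$. For a multi-index $\alpha=(\alpha_{ij})$ let $H_\alpha=\prod H_{\alpha_{ij}}(w_{ij})$. The projection $P_d$ onto the $d$-th chaos satisfies
\[
\|P_dg\|_2^2=\sum_{|\alpha|=d}(\E gH_\alpha)^2/\alpha! ,
\]
and $P_dg$ is identified isometrically with a symmetric tensor $g_d$. If $g$ depends only on the projection of $W$ onto a subspace $\cV$, then $g_d\in\cV^{\otimes d}$. Let $W^\circ$ be an independent standard Gaussian matrix. For a symmetric operator $0\le\Gamma\le1$, the function
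\[
O_\Gamma g(W)=\E\big[g(\Gamma W+\sqrt{1-\Gamma^2}\,W^\circ)\mid W\big]
\]
has tensors $\Gamma^{\otimes d}g_d$. When $\Gamma$ is a projection, $O_\Gamma g=\E[g\mid\Gamma W]$.

Call a random vector $V\in\mathbb R^j$ \emph{subgaussian} if $\E e^{\ip a{V-\E V}}\le e^{|a|^2/2}$ for all $a$. Every real $1$-Lipschitz function of a standard Gaussian vector is subgaussian. Taking $a$ itself Gaussian gives
\begin{equation}\label{eq:subg}
\E e^{s|V|^2/2}\le(1-s)^{-j/2}\exp\Big(\frac{s|\E V|^2}{2(1-s)}\Big),\qquad 0\le s<1 .
\end{equation}

Let $\pi$ be a uniform permutation of $[n]$ and $U=\sum_ia_{i\pi(i)}$, where the $a_{ij}$ are real. The Bernstein inequality of \cite[Theorem 4.3]{BDR} (see also \cite{Alb}), in moment form, states that
\[
\|U-\E U\|_d\le C\Big(\frac dn\sum_{i,j}a_{ij}^2\Big)^{1/2}+Cd\max_{i,j}|a_{ij}| .
\]
For $a\in\mathbb C^n$ put $[a]=\sum_i|a_i|^21\{|a_i|>\log n\}$. Take $a_{ij}=a_ia'_j$, and apply the inequality to the real and imaginary parts of the terms with $|a_i|,|a'_j|\le\log n$. The other terms contribute at most $[a]+[a']$ to $|U|$. Hence
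\begin{equation}\label{eq:perm}
\|U-\E U\|_d\le C\big(\sqrt{d/n}\,|a||a'|+d\log^2n+[a]+[a']\big).
\end{equation}
We also use Hoeffding's theorem \cite{Hoe}: if a real array has zero row and column sums, $\max|a_{ij}|\to0$ and $\var U\to\sigma^2<\infty$, then $U\Rightarrow\mathrm N(0,\sigma^2)$.

\subsection{Conditioning on a local optimum}
This subsection applies to all $1\le k\le n-1$. Let $Q=Q_\lambda=\pr(\,\cdot\mid\cI_\lambda)$, where $I=J=[k]$ unless stated otherwise. If $g$ is invariant under permutations of rows and of columns, then $\E[\ell g]=\E_Qg$. Put
\begin{gather*}
S=\sum_{i\in I}X_i=\sum_{j\in J}Y_j,\qquad \bar X=S/k,\qquad A=\sum_{i\notin I}X_i,\qquad B=\sum_{j\notin J}Y_j,\\
u=\min_{i\in I}X_i,\qquad v=\min_{j\in J}Y_j,\qquad h=\phi/\Phi .
\end{gather*}
Under $\pr$, the five objects $S$, $(X_i-\bar X)_{i\in I}$, $(Y_j-\bar X)_{j\in J}$, $(X_i)_{i\notin I}$ and $(Y_j)_{j\notin J}$ are independent. This has two consequences for $Q$. First, $X$ and $Y$ are independent and identically distributed given $S$. Second, given $\cB=((X_i)_{i\in I},(Y_j)_{j\in J})$, the remaining $X_i$ and $Y_j$ are independent standard normals conditioned to be at most $u$ and $v$ respectively. In particular,
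\begin{equation}\label{eq:trunc}
\E_Q[H_d(X_i)\mid\cB]=-h(u)H_{d-1}(u),\qquad i\notin I,\ d\ge1 .
\end{equation}

The orthogonal projection of $W$ onto the space of matrices $a\one_J^\top+\one_Iz^\top$ is
\[
W^\lambda=k^{-1/2}(\tilde X\one_J^\top+\one_I\tilde Y^\top),\qquad \tilde X=X-\tfrac12\bar X\one_I,\quad\tilde Y=Y-\tfrac12\bar X\one_J .
\]
The remainder $W-W^\lambda$ is independent of $(X,Y)$ and has the same law under $\pr$ and $Q$. The law of the corresponding remainder of $W+\ii W^\circ$ is invariant under multiplication by $e^{\ii t}$. Therefore
\begin{equation}\label{eq:herm}
\E_Q[H_\alpha\mid X,Y]=\E_Q\big[(W^\lambda+\ii (W^{\circ})^\lambda)^\alpha\mid X,Y\big].
\end{equation}

Let $\Sigma$ be the expected sum of the $k$ largest of $n$ independent standard normals. It is unchanged when $k$ is replaced by $n-k$, it increases for $k\le n/2$, and $\Sigma\sim k\sqrt{2\log(n/k)}$ when $k=o(n)$.

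\begin{lem}\label{lem:Q}
\textup{(a)} Under $Q$, the matrix $W$ is subgaussian.

\textup{(b)} $\E_QS\ge\Sigma$, and under $Q$ the variable $u$ stochastically dominates the $k$-th largest of $n$ independent standard normals.

\textup{(c)} Each of $|W|$ and $\one^\top W\one$ has the same law under $Q$ as under $\pr$. Moreover, $\E_Q(S+A+B)=0$ and $\E_Q(S+A+B)^2=2n-k$.
\end{lem}

\begin{proof}
(a) We have $\E_Qe^{\ip MW}=e^{|M|^2/2}\,\pr(W+M\in\cI_\lambda)/\pr(\cI_\lambda)$. Since $\cI_\lambda$ is convex, Pr\'ekopa's theorem shows that the logarithm of the ratio is concave in $M$. It therefore lies below its tangent at $0$, which is $\ip M{\E_QW}$.

(b) Under $Q$, the order statistics of $X$ are those of an independent sample, reweighted by $g(\text{sum of the $k$ largest})$. Here $g(s)=\pr(\lambda\text{ column dominant}\mid S=s)$ is nondecreasing. Both claims follow from Harris's inequality.

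(c) The event $\cI_\lambda$ is invariant under positive scaling and under adding a constant to all entries. This gives the first claim. The second follows from $\one^\top W\one=\sqrt k(S+A+B)+\sum_{i\notin I,j\notin J}w_{ij}$.
\end{proof}

These invariances determine the first two chaos components.

\begin{lem}\label{lem:two}
Let $T'$ be the standardized version of $|\cA W|^2$. Then $P_1\ell=0$ and
\[
P_2\ell=-\tau_nT+\tau_n\sqrt{\tfrac2{n-1}}\,T',\qquad\text{where}\quad \tau_n:=\frac{\E_Q[AB]}{n\sqrt{n-1}}\ge\frac{\Sigma^2}{4n^{3/2}} .
\]
\end{lem}

\begin{proof}
The function $\ell$ is invariant under transposition and under permutations of rows and columns. So $P_1\ell$ is a multiple of $\one^\top W\one$, and it vanishes by Lemma~\ref{lem:Q}(c). Pairs of cells form three orbits, so the invariant quadratic forms are spanned by $(\one^\top W\one)^2$, $|\cM W|^2$ and $|\cA W|^2$.

For a quadratic form $\psi$ let $\mathcal D\psi=\E_Q\psi(W)-\E\psi(W)$. This is unchanged if $W$ is replaced by $M=W^\lambda$, and it vanishes for $|W|^2$ and $(\one^\top W\one)^2$. We have $|M\one|^2=k|X|^2+2SB+B^2$ and $|M|^2=|X|^2+|Y|^2-S^2/k$. Hence
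\[
|M\one|^2+|M^\top\one|^2=k|M|^2+k^{-1}(\one^\top M\one)^2-2AB .
\]
Since $|\cM W|^2=(|W\one|^2+|W^\top\one|^2)/n-2(\one^\top W\one)^2/n^2$, we obtain
\[
\mathcal D|\cM W|^2=-\mathcal D|\cA W|^2=-2\E_Q[AB]/n .
\]
This gives the formula for $P_2\ell$. Finally, $\E_Q[AB]=\E_Q[\E_Q(A\mid S)^2]\ge(\E_QA)^2=(\E_QS)^2/4\ge\Sigma^2/4$.
\end{proof}

\subsection{Location of the thresholds}
From here to the end of Section~\ref{sec:clt} we assume that $k\le n^{3/4}$ and that $n$ is large. Estimates are uniform in $k$. Set
\[
p=k/n,\qquad m=k^2/n,\qquad \bar\Phi(b)=p,\qquad K=kb^2 .
\]
Then $b^2\sim2\log(n/k)$, $p\le e^{-b^2/2}$ and $\frac13\log n\le b^2\le2\log n$. Let $R=(n-k)h(u)/(kb)$ and $R'=(n-k)h(v)/(kb)$, so that $\E_Q[A\mid\cB]=-kbR$ and $\E_Q[B\mid\cB]=-kbR'$.

\begin{lem}\label{lem:thr}
The following hold, with moments taken under $Q$ and $d$ a positive integer.

\textup{(a)} $\pr(\cI_\lambda)\ge e^{-K/2}b^{-Ck}$.

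\textup{(b)} If $\xi$ is $u$, $X_1$ or $\bar X$, then $\|\xi-b\|_d\le C\sqrt d$, and $\|\xi-b\|_d\to0$ for fixed $d$.

\textup{(c)} $\|\bar\Phi(u)\|_d\le(k+d)/n$, $\E_QR\to\frac12$ and $\var_QR\le C/k$.

\textup{(d)} $\tau_n=(1+o(1)+O(1/k))\,k^2b^2/(4n^{3/2})$.
\end{lem}

\begin{proof}
(a) Consider three independent events: $\bar X\ge b+2/b$; all variables in $\cB$ lie within $2/b$ of $\bar X$; all other $X_i$ and $Y_j$ are at most $b$. Together they imply $\cI_\lambda$. Their probabilities are at least $e^{-K/2}b^{-Ck}$, $(2b)^{-2k}$ and $e^{-2k}$.

(b) Let $u_0$ be the $k$-th largest of $n$ independent standard normals. Then $\bar\Phi(u_0)$ is $\mathrm{Beta}(k,n-k+1)$, so $\bar\Phi(u_0)/p$ is tight in $(0,\infty)$ and $u_0-b\to0$ in probability. Also $u_0$ is subgaussian. By Lemma~\ref{lem:Q}(b), both claimed bounds hold for $(b-u)_+$.

By (a), $Q(\bar X>b+x)\le b^{Ck}e^{-kbx}$, so $\E_Q(\bar X-b)_+\to0$. Since $X_1\ge u$ and $\E_QX_1=\E_Q\bar X$,
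\[
\E_Q|X_1-b|\le\E_Q(\bar X-b)_++2\E_Q(b-u)_+\to0 .
\]
Lemma~\ref{lem:Q}(a) and interpolation now give the claims for $X_1$. They follow for $\bar X$ by averaging, and for $u$ from $u\le X_1$.

(c) The first bound follows from the moments of the Beta law. Since $h(x)\le C(1+|x|)\bar\Phi(x)$, it implies $\|R\|_2\le C$. Lemma~\ref{lem:Q}(c) gives $\E_QR=\E_Q\bar X/(2b)\to\frac12$. A normal variable conditioned to be at most $u$ has variance $1-h(u)(u+h(u))$. Conditioning the identity $\var_Q(S+A+B)=2n-k$ on $\cB$ therefore yields
\[
\var_Q\big(S-kb(R+R')\big)=k+2kb\,\E_Q[R(u+h(u))]\le Ckb^2 .
\]
Now $\var_QS\le k$ by Lemma~\ref{lem:Q}(a). Also $\cov_Q(R,R')\ge0$, because $R$ and $R'$ are independent and identically distributed given $S$. Hence $\var_QR\le C/k$.

(d) This follows from (c) and $\E_Q[AB]=k^2b^2\,\E_Q[RR']$.
\end{proof}

\subsection{Functions of a single entry}
Let $\gamma_d=\E[\ell H_d(w_{11})]$. For a cutoff $D\ge3$, to be chosen later, define
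\[
f=\sum_{3\le d\le D}\frac{\gamma_d}{d!}H_d,\qquad F=\sum_{i,j}f(w_{ij}).
\]

\begin{lem}\label{lem:single}
If $k$ exceeds an absolute constant, then $\|F\|_2^2\ge K/(10n^2)$ and
\[
d_{\mathcal W}\big(F/\|F\|_2,\mathrm N(0,1)\big)\le Cn^{-1+C/k}.
\]
If $k/\log n\to\infty$, then $\|F\|_2^2\sim K/(6n^2)$.
\end{lem}

\begin{proof}
By symmetry $\gamma_d=n^{-2}\sum_{i,j}\E_QH_d(w_{ij})$. Let $\zeta=X_1+Y_1-\bar X+\ii\sqrt{2-1/k}\,N$. Apply \eqref{eq:herm} to the $k^2$ cells of $\lambda$, and \eqref{eq:herm} and \eqref{eq:trunc} to the $2k(n-k)$ other cells in its rows and columns. This gives
\[
\gamma_d=p^2k^{-d/2}\Lambda(x^{d-1}),\qquad \Lambda(g):=\E_Q[\zeta g(\zeta)]-2b\,\E_Q[R\,g(u+\ii N)] .
\]
By Lemma~\ref{lem:Q}(c), $\gamma_1=\gamma_2=0$, so $\Lambda$ vanishes on affine functions. Lemma~\ref{lem:thr} then gives
\[
\Lambda(x^2)=\Lambda((x-b)^2)=-b(2-1/k)+b+o(b).
\]
Thus $n^2\gamma_3^2/6=(1-1/k+o(1))^2K/(6n^2)$, which proves the first claim.

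The function $x^{d-1}$ differs from its tangent at $b$ by at most $d^2|x-b|^2(b+|x-b|)^{d-3}$. By H\"older's inequality and Lemma~\ref{lem:thr}, $|\Lambda(x^{d-1})|\le C^d(b+\sqrt d)^{d-2}$. With $j=d-3$, this implies
\[
\frac{|\gamma_d|}{|\gamma_3|\sqrt{d!}}\le C^{j+1}\Big(\frac{(b^2/k)^{j/2}}{\sqrt{j!}}+k^{-j/2}\Big).
\]
If $b^2/k\to0$, the terms with $d\ge4$ are therefore negligible in $L^2$. In general, multiplying by $3^{d/2}$ and summing gives $\|f(N)\|_4\le Ce^{Cb^2/k}\|f(N)\|_2$. The Wasserstein form of the Berry--Esseen theorem, for $n^2$ independent summands, completes the proof.
\end{proof}

\section{Components of High Degree}\label{sec:high}

Define $b_*$ by $\bar\Phi(b_*)=p\log^2n$, so that $b_*\sim b$. Let $\cI^*_\lambda=\cI_\lambda\cap\{u,v\ge b_*\}$ and $\ell^*=\mu^{-1}\sum_\lambda1_{\cI^*_\lambda}$. Since $\pr(\cI_\lambda\setminus\cI_\lambda^*)\le2\Phi(b_*)^{n-k}$ and there are at most $n^{2k}$ index sets,
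\begin{equation}\label{eq:star}
\|\ell-\ell^*\|_2\le e^{-(k\log^2n)/5}.
\end{equation}

\begin{prop}\label{prop:high}
For every $\kappa>0$ there is a $c>0$ such that $\sum_{d>\kappa K}\|P_d\ell\|_2^2\le e^{-cK}$ for all large $n$.
\end{prop}

\begin{proof}
By \eqref{eq:star} it suffices to treat $\ell^*$. For $\rho\in[0,1]$ let $W'=\rho W+\sqrt{1-\rho^2}\,W^\circ$. Then
\[
\Psi(\rho):=\sum_d\rho^d\|P_d\ell^*\|_2^2=\mu^{-2}\sum_{\lambda,\lambda'}\pr(W\in\cI^*_\lambda,\ W'\in\cI^*_{\lambda'}).
\]
Fix $0<\delta\le1/64$. We will show that $\Psi(\rho)=\sum_d\psi_d\rho^d+\Psi_1(\rho)$ on $[0,1]$, where
\begin{equation}\label{eq:split}
|\psi_d|\le2^{-d}e^{65\delta^2K},\qquad|\Psi_1(\rho)|\le e^{-\delta K/4}.
\end{equation}
By Lemma~\ref{lem:thr}(a) and $\binom nk\ge p^{-k}\ge e^{K/2}$,
\begin{equation}\label{eq:count}
\mu\ge\tbinom nke^{-o(K)},\qquad 4^k\tbinom nk^4\mu^{-2}\le e^{K+o(K)} .
\end{equation}
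Write $\lambda'=I'\times J'$, $s=|I\cap I'|$ and $t=|J\cap J'|$. Primed quantities refer to $\lambda'$ and $W'$.

\smallskip\noindent\textbf{Case 1: $\max(s,t)>\delta k$.}
For each $J'$, almost surely only one $I'$ makes $\lambda'$ row dominant. The proportion of sets $J'$ with $t>\delta k$ is at most $2^kp^{\delta k}$. The same holds with rows and columns exchanged. These pairs therefore contribute at most $2\mu^{-1}\binom nk2^kp^{\delta k}\le e^{-\delta K/2+o(K)}$.

\smallskip
For the other pairs, apply inclusion--exclusion to the constraints on the rows in $I'\setminus I$:
\[
1_{\cI^*_\lambda}=\sum_{E\subseteq I'\setminus I}(-1)^{|E|}\chi_E .
\]
Here $\chi_E$ indicates that $u,v\ge b_*$, that $\lambda$ is column dominant, that $X_i\le u$ for $i\notin I\cup I'$, and that $X_i>u$ for $i\in E$. Expand $1_{\cI^*_{\lambda'}}$ in the same way into terms $\chi'_{E'}$ with $E'\subseteq I\setminus I'$. Each pair yields at most $4^k$ terms $\pm\E[\chi_E(W)\chi'_{E'}(W')]$.

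\smallskip\noindent\textbf{Case 2: $s,t\le\delta k$ and $\max(|E|,|E'|)>\delta k$.}
Say $|E|>\delta k$. If $\chi_E\chi'_{E'}=1$, then
\[
\sum_{i\in I\cup E}X_i+\sum_{i\in I'}X'_i\ge(2k+|E|)b_* .
\]
The left side has variance $2k+|E|+2\rho(t/k)(s+|E|)\le2k+(1+4\delta)|E|$. So the probability is at most $\exp(-\frac12b_*^2(2k+(1-4\delta)|E|))\le e^{-(1+\delta/3)K}$. By \eqref{eq:count}, the total $\Psi_1$ of Cases 1 and 2 satisfies \eqref{eq:split}.

\smallskip\noindent\textbf{Case 3: $s,t,|E|,|E'|\le\delta k$.}
The function $\chi_E$ depends only on the projection of $W$ onto the space $\cV$ of matrices
\[
M=k^{-1/2}(a\one_J^\top+\one_Iz^\top),\qquad z\perp\one_J,\quad a_i=0\text{ for }i\in I'\setminus(I\cup E).
\]
Note that $|M|^2=|a|^2+|z|^2$. Define $\cV'$ similarly. For $M\in\cV$ and $M'\in\cV'$,
\[
k\ip M{M'}=t\ip a{a'}+s\ip z{z'}+\ip a{\one_{I'}}\ip{z'}{\one_J}+\ip{a'}{\one_I}\ip z{\one_{J'}} .
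\]
The vector $a$ has at most $2\delta k$ nonzero coordinates in $I'$, and likewise for $a'$ in $I$. Hence $|\ip M{M'}|\le2\sqrt\delta\,|M||M'|$. For the unit vectors $\ve=\one_I\one_J^\top/k\in\cV$ and $\ve'=\one_{I'}\one_{J'}^\top/k\in\cV'$, the same formula gives the better bounds
\[
|\ip\ve{M'}|\le2\delta|M'|,\qquad|\ip M{\ve'}|\le2\delta|M|,\qquad\ip\ve{\ve'}\le\delta^2 .
\]
Let $\Gamma$ multiply $\ve$ by $8\delta$ and fix $\ve^\perp$, and define $\Gamma'$ in the same way from $\ve'$. Splitting $M$ and $M'$ along these directions, the four bounds give $|\ip M{M'}|\le\frac12|\Gamma M||\Gamma'M'|$. Operator norms multiply under tensor products, so
\[
\big|\E[P_d\chi_E(W)\,P_d\chi'_{E'}(W)]\big|\le2^{-d}\,\|O_\Gamma\chi_E\|_2\,\|O_{\Gamma'}\chi'_{E'}\|_2 .
\]
Now $0\le\chi_E\le1\{\ip\ve W\ge\sqrt k\,b_*\}$. So $\|O_\Gamma\chi_E\|_2^2$ is at most the probability that two standard normals with correlation $64\delta^2$ both exceed $\sqrt k\,b_*$. This is at most $\exp(-(1-64\delta^2)kb_*^2)$. Together with \eqref{eq:count}, this proves \eqref{eq:split}.

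\smallskip
To finish, let $D=\kappa K$ and $q=\lceil\delta K/8\rceil$. Taking a finite difference of order $q$,
\begin{align*}
\sum_{d>D}\|P_d\ell^*\|_2^2&\le2^q\sum_d(1-e^{-d/D})^q\|P_d\ell^*\|_2^2=2^q\sum_{j=0}^q(-1)^j\binom qj\Psi(e^{-j/D})\\
&\le4^qe^{-\delta K/4}+2^qe^{65\delta^2K}\sum_d2^{-d}(d/D)^q\le4^qe^{-\delta K/4}+e^{65\delta^2K}(Cq/D)^q .
\end{align*}
Choose $\delta$ so small that $Cq/D\le1/e$ for large $n$ and $65\delta\le1/16$. The right side is then at most $e^{-\delta K/20}$ for large $n$.
\end{proof}

\section{Components of Low Degree}\label{sec:low}

\subsection{A sparse complex signal}
Let $\omega=2e^{\ii\varphi}$, where $\varphi$ has the probability density $\frac1{2\pi}(1-\sum_{j\ge1}2^{-j}\cos j\varphi)$ on $[0,2\pi]$. Then $\E\omega^d=-\frac12$ for every $d\ge1$.

Choose $\lambda$ uniformly and sample $W$ from $Q_\lambda$. We define $\theta,\eta\in\mathbb C^n$ as follows. If $\min(u,v)<b_*$, both are zero. Otherwise put $q=\bar\Phi(u)\le p\log^2n$ and
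\[
\theta_i=\tilde X_i+\ii\tilde X_i^\circ\quad(i\in I),\qquad\theta_i=\epsilon_i\,\omega_i\,(\xi_i+\ii N_i)\quad(i\notin I).
\]
Here $\tilde X^\circ$ is computed from $W^\circ$. Given $\lambda$, $W$ and $W^\circ$, the remaining variables are independent: $\epsilon_i$ is Bernoulli with mean $2q/(1-q)$, $\omega_i$ and $N_i$ are copies of $\omega$ and $N$, and $\xi_i$ is a standard normal conditioned to exceed $u$. Define $\eta$ in the same way from the columns, and set
\[
\Theta=k^{-1/2}(\theta\one_J^\top+\one_I\eta^\top).
\]
Let $\Theta'$ be an independent copy of $\Theta$.

\begin{lem}\label{lem:rep}
For every $\alpha\ne0$ we have $\E[\ell^*H_\alpha]=\E\Theta^\alpha$. Equivalently, $\ell^*_d=\E\Theta^{\otimes d}/\sqrt{d!}$ for $d\ge1$.
\end{lem}

\begin{proof}
By \eqref{eq:herm}, the identity holds if we use $X_i+\ii X_i^\circ$ in place of $\theta_i$ for $i\notin I$, and likewise for columns. Given $\cB$ and its analogue for $W^\circ$, these variables are independent. So it suffices to match their moments. For $d\ge1$,
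\[
\E[H_d(N)\mid N\le u]=-\frac q{1-q}\,\E[H_d(N)\mid N>u]=\E[\theta_i^d\mid\cB].\qedhere
\]
\end{proof}

By a \emph{line} we mean a row or a column, and for a line $x$ we write $\theta_x$ for the corresponding coordinate of $\theta$ or $\eta$. Call $x$ \emph{active} if $u,v\ge b_*$ and either $x$ is a line of $\lambda$ or $\epsilon_x=1$. Then $\Theta_{ij}=0$ unless row $i$ and column $j$ are both active.

Fix $0<\eps\le1/100$, and put
\[
c_0=\eps/20,\qquad D=c_0^2K/8,\qquad y=2mn^{2\eps}.
\]
This $D$ is the cutoff in the definition of $F$. From now on constants may depend on $\eps$.

\begin{lem}\label{lem:sparse}
For every set $\cS$ of lines, $\E\prod_{x\in\cS}1\{x\text{ active}\}\,e^{c_0(|\theta_x|^2+b^2)}\le(pn^\eps)^{|\cS|}$.
\end{lem}

\begin{proof}
Given $\lambda$ and $\cB$, the lines outside $\lambda$ are independent. By H\"older's inequality, each contributes a factor of at most $6q^{1-16c_0}e^{c_0b^2}\le6pn^{18c_0}\log^2n$.

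The map $W\mapsto((\tilde X_i)_{i\in I},(\tilde Y_j)_{j\in J})$ is a linear contraction, and the means of its coordinates under $Q$ lie in $[0,b]$. By Lemma~\ref{lem:Q}(a) and \eqref{eq:subg}, any $j$ lines of $\lambda$ together contribute at most $(2n^{6c_0})^j$. A given set of $j$ lines belongs to $\lambda$ with probability at most $p^j$. Summing over the subsets of $\cS$ that may lie in $\lambda$ gives the bound $(2pn^{6c_0}+6pn^{18c_0}\log^2n)^{|\cS|}$.
\end{proof}

\begin{lem}\label{lem:lines}
Let $d\ge1$ and $j\ge0$. The sum of $(\E\ell^*H_\alpha)^2/\alpha!$ over all $\alpha$ with $|\alpha|=d$ whose support meets at least $j$ lines is at most $(d/4D)^dy^je^y$.
\end{lem}

\begin{proof}
Let $\cU$ be the set of lines active in both $\Theta$ and $\Theta'$, and let $\Xi=\sum_{x\in\cU}(|\theta_x|^2+|\theta'_x|^2+2b^2)$. The sum of the moduli of the entrywise products of $\Theta$ and $\Theta'$ is at most $|\cU|\Xi/k\le\Xi^2/K$. Since $(\E\ell^*H_\alpha)^2=\E[\Theta^\alpha\Theta'^\alpha]$, the multinomial theorem bounds the sum in question by
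\[
\frac{\E[\Xi^{2d};\,|\cU|\ge j]}{K^d\,d!}\le\Big(\frac{2d}{c_0^2K}\Big)^d\,\E[e^{c_0\Xi};\,|\cU|\ge j].
\]
By Lemma~\ref{lem:sparse}, $\E[e^{c_0\Xi};|\cU|=i]\le\binom{2n}i(pn^\eps)^{2i}\le y^i/i!$. Now sum over $i\ge j$.
\end{proof}

\subsection{Small submatrices}

\begin{prop}\label{prop:small}
There is a $k_0=k_0(\eps)$ such that, for $k_0\le k\le n^{0.45}$,
\[
\|\ell-1-P_2\ell-F\|_2^2\le Ck^3n^{-3+6\eps}.
\]
In particular, the left side is $o(\|F\|_2^2)$.
\end{prop}

\begin{proof}
Since $P_1\ell=0$, the difference consists of the terms with $|\alpha|>D$ and the terms with $3\le|\alpha|\le D$ that meet at least three lines. By Proposition~\ref{prop:high}, the first kind contribute at most $n^{-3}$ if $k_0$ is large. Here $y\le1$. So by Lemma~\ref{lem:lines}, up to the error \eqref{eq:star}, the second kind contribute at most
\[
Cy^3\sum_{d\ge3}4^{-d}(d/D)^3\le Cy^3/k^3\le Ck^3n^{-3+6\eps}.
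\]
By Lemma~\ref{lem:single}, the ratio of this bound to $\|F\|_2^2$ is at most $Cmn^{6\eps}\le Cn^{-0.04}$.
\end{proof}

\subsection{Large submatrices}
In this subsection $\eps=1/100$, $k>n^{0.45}$ and $\tau_n=O(1)$. Note that $\tau_n\asymp pb^2\sqrt m$ by Lemma~\ref{lem:thr}(d).

\begin{lem}\label{lem:vec}
If $a$ is one of $\theta,\eta,b\one_I,b\one_J$ and $d\le k$, then
\[
\big\||a|^2\big\|_d\le CK,\qquad\big\||a|_1\big\|_d\le Ckb,\qquad\big\|[a]\big\|_d\le Cd .
\]
\end{lem}

\begin{proof}
It is enough to consider $a=\theta$. Expanding the product and using Lemma~\ref{lem:sparse},
\[
\E e^{c_0[\theta]/2}\le\E\prod_i\big(1+1\{i\text{ active}\}e^{c_0|\theta_i|^2-(c_0\log^2n)/2}\big)\le2 .
\]
This gives the third bound. By \eqref{eq:subg}, $\E\exp(\frac14\sum_{i\in I}|\theta_i|^2)\le e^{CK}$, so these coordinates satisfy the first bound.

Given $\lambda$ and $\cB$, the variables $|\theta_i|^21\{|\theta_i|\le\log n\}$ with $i\notin I$ are independent and bounded by $\log^2n$. Their means are at most $C\int_u^\infty(1+x^2)\phi(x)\,dx\le Cb^2(\bar\Phi(u)+p)$. By Bernstein's inequality and Lemma~\ref{lem:thr}(c), their sum has $L^d$ norm at most $C(K+d\log^2n)$. This is at most $CK$ for $d\le k/\log n$.

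To cover all $d\le k$, note that $|\theta_i|^2\le C\epsilon_i(b^2+(\xi_i-b)_+^2+N_i^2)$. Hence, for a small constant $c$, the conditional expectation of $e^{c|\theta_i|^2/b^2}$ is at most $1+C(\bar\Phi(u)+p)$. It follows that
\[
\Big\|\sum_{i\notin I}|\theta_i|^2\Big\|_d\le Cb^2\big(n\|\bar\Phi(u)\|_d+k+d\big)\le CK .
\]
In the same way, the number of active rows has $L^d$ norm at most $Ck$. The second bound now follows by Cauchy--Schwarz.
\end{proof}

Define $Z_1=\ip{\cM\Theta}{\Theta'}$, $Z_2=\ip{\cA\Theta}{\Theta'}$ and $Z=Z_1+Z_2$.

\begin{prop}\label{prop:large}
For each fixed $d\ge1$ we have $\|Z_1\|_d=O(1)$ and $\|P_d\ell\|_2^2=\E Z_1^d/d!+o(1)$. For every $j\ge3$,
\begin{equation}\label{eq:tail}
\sum_{d\ge j}\|P_d\ell\|_2^2\le\sum_{d\ge j}\big(C\tau_n/\sqrt d\big)^d+o(\tau_n^2).
\end{equation}
\end{prop}

\begin{proof}
Let $d_0=(m+1)n^{0.03}$, so that $y\le d_0/2$ and $d_0\le2kn^{-0.22}$. For $d_0\le d\le D$, Lemma~\ref{lem:lines} gives $\|P_d\ell^*\|_2^2\le4^{-d}e^y\le2^{-d}$. Together with Proposition~\ref{prop:high} and \eqref{eq:star}, this shows that the degrees above $d_0$ contribute less than any power of $1/n$.

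Since $\ell$ is a function of $(\cM+\cA)W$, the conditional expectation $\ell^{**}=O_{\cM+\cA}\ell^*$ also satisfies \eqref{eq:star}. By Lemma~\ref{lem:rep}, $\|P_d\ell^{**}\|_2^2=\E Z^d/d!$. It remains to bound $Z$ in $L^d$ for $d\le d_0$.

We have $\sqrt K\,\Theta=\theta(b\one_J)^\top+(b\one_I)\eta^\top$. Take one term $az^\top$ of this sum and one term $a'z'^\top$ of the corresponding sum for $\Theta'$. Put $U=\ip a{a'}$ and $\bar U=\ip a\one\ip{a'}\one/n$, and define $V,\bar V$ in the same way from $z,z'$. Summing over the four choices,
\[
KZ_1=\sum\big((U-\bar U)\bar V+\bar U(V-\bar V)\big),\qquad KZ_2=\sum(U-\bar U)(V-\bar V).
\]
The vector $a'$ is exchangeable and independent of $a$. So \eqref{eq:perm} and Lemma~\ref{lem:vec} give
\[
\|U-\bar U\|_{2d}\le C(b^2\sqrt{dm}+d\log^2n),\qquad\|\bar U\|_{2d}\le Cmb^2,
\]
and the same bounds hold for $V$. With $\delta_d=(m+d)(\log^3n)/k\le n^{-0.2}$, we conclude that
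\[
\|Z_1\|_d\le C\tau_n\sqrt d+Cd\delta_d,\qquad\|Z_2\|_d\le Cd\delta_d .
\]
This proves the claims for fixed $d$. It also gives $\E|Z|^d/d!\le(C\tau_n/\sqrt d)^d+(C\delta_d)^d$. Finally,
\[
\frac1{\tau_n^2}\sum_{3\le d\le d_0}(C\delta_d)^d\le C\,\frac{k^2}{m^3}\cdot\frac{(m+1)^3\log^9n}{k^3}\le Cn^{0.3-0.45}\log^9n\to0 .\qedhere
\]
\end{proof}

\section{Variance Asymptotics and Proofs of the Limit Theorems}\label{sec:clt}

\begin{proof}[Proof of Theorem~\ref{thm:var}]
For $k\le n^{0.45}$, Proposition~\ref{prop:small} and Lemmas~\ref{lem:two} and~\ref{lem:single} give $\var\ell\sim K/(6n^2)+\tau_n^2$. For larger $k$ we have $K/n^2=o(\tau_n^2)$, and \eqref{eq:tail} gives $\var\ell\sim\tau_n^2$ because $\tau_n\to0$. Now use Lemma~\ref{lem:thr}(d) and $b^2\sim2\log(n/k)$.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem~\ref{thm:clt}]
By passing to subsequences, we may assume that $k$ is constant, or that $k>n^{0.45}$, or that $k\to\infty$ with $k\le n^{0.45}$. The first case is \eqref{eq:BDN}. In the second, $\tau_n\to0$, so \eqref{eq:tail} and Lemma~\ref{lem:two} give $\|\ell-1+\tau_nT\|_2=o(\tau_n)$. The result follows because $T\Rightarrow\mathrm N(0,1)$.

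In the third case, Proposition~\ref{prop:small} gives
\[
\|\ell-1+\tau_nT-F\|_2^2=o(\tau_n^2+\|F\|_2^2),
\]
and $F/\|F\|_2\Rightarrow\mathrm N(0,1)$ by Lemma~\ref{lem:single}. It remains to show that $F$ is asymptotically independent of $T$. The sum of the $d$-th powers of the matrix entries of $\cA$ is $n^2[(1-1/n)^d+(n-1)(-1/n)^d]^2$. Hence
\[
\|O_\cA P_dF\|_2^2=\big[(1-1/n)^d+(n-1)(-1/n)^d\big]^2\,\|P_dF\|_2^2 .
\]
The bracket tends to $1$ uniformly for $3\le d\le D=o(n)$. Therefore $\|F-\E[F\mid\cA W]\|_2=o(\|F\|_2)$, and $\cA W$ is independent of $T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
For fixed $k$ we have $\|P_2\ell\|_2=O(n^{-3/2}\log n)$. If $k\ge k_0(\eps)$, Proposition~\ref{prop:small} and Lemma~\ref{lem:single} show that $\tilde L_n(k)$ is within $O(n^{-1/2+3\eps})$ of $F/\|F\|_2$ in $L^2$. Increase $k_0$ so that the Wasserstein bound in Lemma~\ref{lem:single} is $O(n^{-1/2})$, and rename $\eps$.
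\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
Here $b^2\sim\frac12\log n$, so $\tau_n\sim pK/(4\sqrt n)\to\tau$. Let $G=e^{-\tau T}/\E e^{-\tau T}$. The Laplace transform of the chi-square law gives $\E e^{-\tau T}\to e^{\tau^2/2}$ and $\E G^2\to e^{\tau^2}$. It therefore suffices to show that $\E\ell^2$ and $\E[\ell G]$ also tend to $e^{\tau^2}$. By \eqref{eq:tail}, both limits may be computed one chaos at a time.

Let $\vr$ and $\vc$ be the vectors $n^{-1/2}\Theta\one$ and $n^{-1/2}\Theta^\top\one$, centered to have sum zero. Then
\[
Z_1=\ip\vr{\vr'}+\ip\vc{\vc'},\qquad\ip{\cM\Theta}\Theta=\ip\vr\vr+\ip\vc\vc .
\]
We claim that $|\vr|^2/\sqrt n$ is bounded in every $L^d$ and that, in probability,
\begin{equation}\label{eq:r}
\max_i|\vr_i|\to0,\qquad\ip\vr\vr/\sqrt n\to-\tau .
\end{equation}
The same then holds for $\vc$. Since $n^{-1/2}\Theta\one=\sqrt p\,(\theta+k^{-1}\ip\eta\one\one_I)$, Lemma~\ref{lem:vec} gives the moment bound and $\max_i|\vr_i|=O_P(\sqrt p\log n)$.

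By Lemma~\ref{lem:thr}(b), $\sum_{i\in I}\theta_i=kb/2+O_P(k)$ and $\sum_{i\in I}\theta_i^2=K/4+O_P(kb)$. On the event $u,v\ge b_*$, the corresponding sums over $i\notin I$ have conditional means $-kbR$ and $-kbuR$, and conditional variances $O(k\log^4n)$. This event has probability tending to one, and $R\to\frac12$ in probability. Hence $\ip\theta\one=o_P(kb)$ and $\ip\theta\theta=-K/4+o_P(K)$, and likewise for $\eta$. It follows that $\ip\vr\vr=-pK/4+o_P(pK)$, which proves \eqref{eq:r}.

Now apply independent uniform permutations to the rows and columns of $\Theta'$, which does not change its law, and condition on the unpermuted matrices. The conditional mean of $Z_1^2$ is
\[
\frac{\ip\vr\vr\ip{\vr'}{\vr'}+\ip\vc\vc\ip{\vc'}{\vc'}}{n-1}\to2\tau^2 .
\]
Consider deterministic vectors that satisfy \eqref{eq:r} and have squared norms $O(\sqrt n)$. Hoeffding's theorem, applied to real linear combinations, shows that every subsequential limit of $(\operatorname{Re}Z_1,\operatorname{Im}Z_1)$ is centered Gaussian. All moments converge by the Bernstein inequality, so Wick's formula shows that the mean of $Z_1^d$ tends to $\E(\sqrt2\tau N)^d$. For our random vectors this convergence therefore holds in probability. It holds in mean because $\|Z_1\|_{2d}=O(1)$. By Proposition~\ref{prop:large},
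\[
\E\ell^2\to\sum_{d\ge0}\E(\sqrt2\tau N)^d/d!=e^{\tau^2}.
\]

Finally, let $t=\tau/(2\sqrt{n-1})$. A Gaussian integral gives
\[
\sum_\alpha\E[GH_\alpha]\,M^\alpha/\alpha!=\E G(W+M)=\exp\Big(-\frac t{1+2t}\ip{\cM M}M\Big).
\]
So $G$ has no odd components, and by Lemma~\ref{lem:rep} and \eqref{eq:r},
\[
\E[G\,P_{2j}\ell^*]=\frac1{j!}\,\E\Big(-\frac t{1+2t}\ip{\cM\Theta}\Theta\Big)^j\to\frac{\tau^{2j}}{j!},\qquad j\ge1 .
\]
With \eqref{eq:star}, this gives $\E[\ell G]\to e^{\tau^2}$.
\end{proof}

\section{Failure of the Central Limit Theorem}\label{sec:fail}

Lemma~\ref{lem:two} will exclude all the remaining $k$ except those very close to $n$. For these we compare the first two moments of $L$ directly.

\begin{prop}\label{prop:top}
Suppose that $r=n-k=o(n)$, and let $\nu=\Sigma^2/n$.

\textup{(a)} $\E L\le(1+o(1))e^{(1+o(1))\nu}$.

\textup{(b)} If $\nu\to\infty$, then $\E L^2\ge e^{(3-2\kappa_0-o(1))\nu}$, where $\kappa_0=\frac4\pi(2\log2-1)=0.4918\ldots$
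\end{prop}

\begin{proof}
We have $\nu\sim2r^2\log(n/r)/n=o(r)$. Let $\Pi$ be the projection of $\mathbb R^n$ onto $\one^\perp$, and let $\sigma(x)$ be the sum of the $k$ largest coordinates of $\Pi x$. The function $\sigma$ is $\sqrt{kr/n}$-Lipschitz, and $\E\sigma(X)=\Sigma$. The density of a standard normal pair with correlation $\varrho$, relative to an independent pair, is
\[
\cK_\varrho(s,s')=(1-\varrho^2)^{-1/2}\exp\Big(\frac{2\varrho ss'-\varrho^2(s^2+s'^2)}{2(1-\varrho^2)}\Big)\le(1-\varrho^2)^{-1/2}e^{\varrho(s^2+s'^2)/2}.
\]

(a) The event $\cI_\lambda$ depends only on $\Pi X$ and $\Pi Y$. These vectors are independent except for their components along $\Pi\one_I$ and $\Pi\one_J$, which have correlation $r/n$. Summing over $I$ and $J$ gives $\E L=\E\cK_{r/n}(s,s')$, where $s,s'$ are independent copies of $\sigma(X)/\sqrt{kr/n}$. These are subgaussian, and $(r/n)(\E s)^2=\Sigma^2/k\sim\nu$. Now apply \eqref{eq:subg}.

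(b) Let $\Delta=\lceil4\nu/\pi\rceil$. We count only the pairs $\lambda,\lambda'$ with $|I\setminus I'|=|J\setminus J'|=\Delta$. There are $\mathcal N^2$ of them, where $\mathcal N$ is the number of choices of $(I,I')$.

\smallskip\noindent\textbf{Step 1: separating rows from columns.}
Put $x=\one_{I'}-\one_I$ and $\bar x=(\one_I+\one_{I'})/2$, and define $y,\bar y$ from $J,J'$ in the same way. Then $x$ is orthogonal to $\one$ and $\bar x$, and $\varrho:=|\Pi\bar x|^2/|\bar x|^2\sim r/n$. With $W[a,z]=a^\top Wz/(|a||z|)$, define
\begin{align*}
\xi_1&=W[\Pi\bar x,\bar y],&\xi_2&=W[x,\bar y],&\xi_3&=W[\Pi\bar x,y],&\xi_4&=W[x,y],\\
\xi_1'&=W[\bar x,\Pi\bar y],&\xi_2'&=W[\bar x,y],&\xi_3'&=W[x,\Pi\bar y].
\end{align*}
Row dominance of $\lambda$ and $\lambda'$ depends only on $(\Pi W\bar y,\Pi Wy)$, and $\xi_1,\dots,\xi_4$ are orthonormal coordinates of this pair. Column dominance depends only on $(\Pi W^\top\bar x,\Pi W^\top x)$, which has the coordinates $\xi_1',\xi_2',\xi_3',\xi_4$. Apart from the shared coordinate $\xi_4$, the only correlations between the two pairs are $\varrho$ for $(\xi_1,\xi_1')$, and $\sqrt\varrho$ for $(\xi_2,\xi_3')$ and $(\xi_3,\xi_2')$. Relative to the law under which they are independent given $\xi_4$, their joint law therefore has density
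\[
\cK_\varrho(\xi_1,\xi_1')\,\cK_{\sqrt\varrho}(\xi_2,\xi_3')\,\cK_{\sqrt\varrho}(\xi_3,\xi_2').
\]

Fix a small $\delta>0$. Let $\cR$ be the event that $\lambda$ and $\lambda'$ are both row dominant and
\begin{equation}\label{eq:side}
|\xi_1\sqrt{\varrho/\nu}-1|\le\delta,\qquad|\xi_2|,|\xi_3|\le3\sqrt\nu,\qquad\xi_4\ge(2-\delta)\sqrt\nu .
\end{equation}
On the intersection of $\cR$ with its analogue for columns, the density is at least $e^{((1-\delta)^2-o(1))\nu}$. By Cauchy--Schwarz, $\E[\pr(\cR\mid\xi_4)^2]\ge\pr(\cR)^2/\bar\Phi((2-\delta)\sqrt\nu)$. Hence
\[
\E L^2\ge\exp\big([(1-\delta)^2+\tfrac12(2-\delta)^2-o(1)]\nu\big)\,\big(\mathcal N\,\pr(\cR)\big)^2 .
\]
Since $\delta$ is arbitrary, it remains to show that $\mathcal N\,\pr(\cR)\ge e^{-(\kappa_0+o(1))\nu}$.

\smallskip\noindent\textbf{Step 2: exchanging $\Delta$ rows.}
Fix $J,J'$. Now let $I,I'$ be the random sets indexing the $k$ largest coordinates of $X=k^{-1/2}W\one_J$ and $X'=k^{-1/2}W\one_{J'}$. Then $\mathcal N\,\pr(\cR)$ is the probability that $|I\setminus I'|=\Delta$ and \eqref{eq:side} holds.

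Let $z$ be the $r$-th smallest coordinate of $X$. Since $r\to\infty$, we may restrict to an event of probability $1-o(1)$ on which $\Phi(z)\sim r/n$, and hence $n\phi(z)\sim\Sigma$. Condition on $z$ and on which rows lie above, at and below it. The rows then remain independent.

We have $X'-X=\sqrt{2\Delta/k}\,g$, where $g=Wy/|y|$ is standard Gaussian and independent of $X+X'$. An unconditioned row satisfies $X_i<z<X'_i$ exactly when $|X_i+X_i'-2z|<\sqrt{2\Delta/k}\,g_i$. Since $z^2\Delta/k\to0$, this event has probability
\[
(1+o(1))\,\phi(z)\sqrt{2\Delta/k}\;\E N_+=(1+o(1))\frac{\sqrt{\nu\Delta/\pi}}n=(1+o(1))\frac\Delta{2n}.
\]
Given the event, $|g_i|$ converges with all moments to the law with density $te^{-t^2/2}$ on $(0,\infty)$, whose mean is $\sqrt{\pi/2}$. The same statements hold for crossings of $z$ in the other direction.

Under our conditioning, the numbers of upward and downward crossings among the other rows are thus independent binomials with means $(1+o(1))\Delta/2$. As $\Delta=o(r)$, Stirling's formula shows that each equals $\Delta$ with probability $\exp(-(\log2-\frac12+o(1))\Delta)$. The row at $z$ has $X'_i<z$ with probability $\frac12+o(1)$. When all three events occur, $I'=\{i:X'_i>z\}$ and $|I\setminus I'|=\Delta$. By Chebyshev's inequality, with conditional probability $1-o(1)$,
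\[
\xi_4=(2\Delta)^{-1/2}\sum_{i\in I\triangle I'}|g_i|=(1+o(1))\sqrt{\pi\Delta}=(2+o(1))\sqrt\nu .
\]
The event we have constructed has probability $e^{-(\kappa_0+o(1))\nu}$. On it, $x^\top Wy=O(\nu^{3/2})$.

\smallskip\noindent\textbf{Step 3: the other conditions in \eqref{eq:side}.}
Row dominance gives $x^\top W\one_J\le0\le x^\top W\one_{J'}$. So $|x^\top W\bar y|\le\frac12x^\top Wy$, and $\xi_2=o(\sqrt\nu)$. Let $\sigma_0=\sigma(W\one_J)$ and $\sigma_1=\sigma(W\one_{J'})$. Then
\[
\sigma_1+\sigma_0=2(\Pi\bar x)^\top W\bar y+\tfrac12x^\top Wy,\qquad\sigma_1-\sigma_0=(\Pi\bar x)^\top Wy+x^\top W\bar y .
\]
Given $W\bar y$, the difference $\sigma_1-\sigma_0$ is an odd function of $g$ with Lipschitz constant at most $\sqrt r\,|y|$. By Gaussian concentration, outside an event of probability $6e^{-2\nu}$ we have
\[
|\sigma_1-\sigma_0|\le2\sqrt{r\nu}\,|y|,\qquad|\sigma_j/\sqrt k-\Sigma|\le2\sqrt{r\nu}=o(\Sigma)\quad(j=0,1).
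\]
Since $|\Pi\bar x|^2\sim r$ and $|\bar y|^2\sim k$, these bounds give $|\xi_3|\le(2+o(1))\sqrt\nu$ and $\xi_1\sim\Sigma/\sqrt r\sim\sqrt{\nu/\varrho}$. The exceptional probability is negligible compared with $e^{-(\kappa_0+o(1))\nu}$. This completes the proof.
\end{proof}

\begin{proof}[Proof of necessity in Theorem~\ref{thm:clt}]
Suppose that $\tilde L_n(k)\Rightarrow\mathrm N(0,1)$. Since $L$ is integer valued, $\var L\to\infty$. Since $L\ge0$, we must have $\mu/\sqrt{\var L}\to\infty$. Thus $\mu\to\infty$ and $\var\ell\to0$. Lemma~\ref{lem:two} then gives $\Sigma^2=o(n^{3/2})$, that is,
\[
\min(k,n-k)=o(n^{3/4}/\sqrt{\log n}).
\]
Suppose that $k>n/2$ along a subsequence. There $n-k=o(n)$, and Proposition~\ref{prop:top}(a) forces $\nu\to\infty$. As $\kappa_0<\frac12$, the two parts of the proposition give $\E\ell^2\ge e^{(1-2\kappa_0-o(1))\nu}\to\infty$. This contradicts $\var\ell\to0$. Hence $k=o(n^{3/4}/\sqrt{\log n})$.
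\end{proof}

\end{document}
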